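\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem*{unnumberedtheorem}{Theorem}
\newtheorem*{claim}{Claim}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mnf}{\mathcal{M}}
\newcommand{\smp}{\mathcal{S}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\hd}{\varkappa}
\newcommand{\pr}{\operatorname{pr}}

\title{\textbf{Recovering Manifolds from Ellipsoids:\\ a Short Proof and a Correction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kali\v{s}nik and Le\v{s}nik stated that a union of tangentially elongated ellipsoids, centered at a sufficiently dense sample of a manifold of reach~$\tau$, deformation retracts to the manifold for normal semi-axes $p \in [0.5\tau, 0.96\tau]$. Their proof is long and computer assisted. We show that the statement cannot be proved at full strength, because it is false: an explicit surface in~$\RR^3$ violates it at $p = 0.96\tau$. We prove a corrected theorem by a short argument about one quadratic polynomial, with no computer and no vector fields. It contains the original statement for all $p \leq 0.84\tau$, under a weaker sampling condition, and covers larger~$p$ under a stronger one. For those larger~$p$, the original hypotheses still determine the homology of the manifold as a persistent homology group.
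\end{abstract}

\section{Introduction}

A point cloud in~$\RR^n$ often lies on an unknown submanifold~$\mnf$, whose topology one would like to read off the sample~$\smp$. The usual method thickens each sample point to a convex set and takes the nerve of the resulting cover. The sparseness of the sample is measured by the ratio~$\hd/\tau$, where $\hd$ is the Hausdorff distance between $\smp$ and~$\mnf$, and $\tau$ is the reach of~$\mnf$.

Niyogi, Smale and Weinberger~\cite{NSW} showed that balls recover the homotopy type when $\hd/\tau < \frac12\sqrt{3/5} \approx 0.387$. Attali et al.~\cite{A} raised the constant to $2 - \sqrt2 \approx 0.586$ and proved that balls can do no better. Breiding, Kali\v{s}nik, Sturmfels and Weinstein~\cite{BKSW} proposed using ellipsoids stretched along the tangent spaces. Kali\v{s}nik and Le\v{s}nik~\cite{KL} studied the union~$\E_p$ of the open ellipsoids around the sample points with normal semi-axes~$p$ and tangent semi-axes~$\sqrt{\tau p + p^2}$. Their main theorem is the following; we always refer to the arXiv version.

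\begin{claim}[{\cite[Theorem~6.1]{KL}}]
Let $\mnf$ be a non-empty properly embedded $\mathcal{C}^1$-submanifold of~$\RR^n$ without boundary, with a sample $\smp \subseteq \mnf$ that is locally finite in~$\RR^n$. If $0.5\tau \leq p \leq 0.96\tau$ and
\begin{equation}\label{eq:KL}
\hd < \sqrt{2p\big(\sqrt{\tau(p + 2\tau)} - \tau\big) - 0.55\tau^2},
\end{equation}
then $\E_p$ strongly deformation retracts to~$\mnf$. Consequently $\mnf$, $\E_p$ and the nerve of the ellipsoids are homotopy equivalent.
\end{claim}

At $p = 0.96\tau$ this allows $\hd/\tau$ up to about~$0.913$. The proof in~\cite{KL} uses a computer calculation lasting several days, two verifications in \textit{Mathematica}, and the flow of a vector field glued by a partition of unity. We know of no other proof, and of no earlier correction.

\textbf{The Claim is false as stated.} In Theorem~\ref{theorem:counterexample} we give a surface and a sample which satisfy all its hypotheses with $p = 0.96\tau$, and for which $\E_p$ has the wrong first Betti number. We therefore do not prove the Claim in full. We prove the following replacement (Theorem~\ref{theorem:main}), in which lengths are measured in units of~$\tau$.

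\begin{unnumberedtheorem}
Let $\mnf$ and $\smp$ be as in the Claim, with $\tau = 1$. Let $0 < p < 1$ and $h = 1 - \sqrt{p(1-p)(3+p)/(1+p)}$. If
\begin{equation}\label{eq:ours}
\frac{4p\hd^2 + \hd^4}{4(1+p)} + \frac{h^2(3-h)}{1+h} < p^2,
\end{equation}
then $\E_p$ strongly deformation retracts to~$\mnf$ along straight segments to the closest point. For $0.5 \leq p \leq 0.84$, condition~\eqref{eq:KL} implies~\eqref{eq:ours}, so the Claim holds for these~$p$.
\end{unnumberedtheorem}

The theorem allows $\hd/\tau = 0.778$. This exceeds the optimal constant for balls, and is more than twice the constant of~\cite{NSW}.

The plan of the proof is that of~\cite{NSW}, in the form given for balls in~\cite[Section~4.2]{A}: cover a tube around the manifold, and check that beyond this tube a normal segment can leave the thickened sample but cannot enter it. Our geometric input, Lemma~\ref{lemma:distance}, and the idea of proving it with a cone come from~\cite[Lemma~2.5(4)]{KL}; we include a shorter proof. The new step is to restrict the equation of an ellipsoid to a normal line of~$\mnf$. This gives a quadratic polynomial which is large at~$1$ and at~$-1$. The value at~$-1$ shows that the tube is covered, and the value at~$1$ controls everything beyond it. Intersections of ellipsoids, for which~\cite{KL} needs its program, never have to be examined.

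Section~\ref{section:definitions} fixes the setting and proves the distance estimate. Section~\ref{section:bounds} turns it into bounds for a single ellipsoid, and Section~\ref{section:retraction} constructs the deformation retraction. Section~\ref{section:main} deduces the main theorem and its consequences. Section~\ref{section:counterexample} contains the counterexample, and Section~\ref{section:discussion} lists what remains open.

\subsection*{Notation}

\begin{tabular}{rl}
$d(x, \mnf)$ & Euclidean distance from $x$ to~$\mnf$ \\
$N_s$ & normal space of~$\mnf$ at~$s$, as a linear subspace of~$\RR^n$ \\
$v_T$, $v_N$ & tangent and normal components of a vector~$v$ at~$s$ \\
$\pr$ & closest point projection to~$\mnf$ \\
$\E_p(s)$ & open ellipsoid centered at~$s$ \\
$\E_p$ & union of the $\E_p(s)$ over $s \in \smp$ \\
$G_s$ & quadratic function with $\E_p(s) = \{G_s < p^2\}$
\end{tabular}

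\section{General Definitions}\label{section:definitions}

Throughout, $\mnf \subseteq \RR^n$ is a non-empty $\mathcal{C}^1$-submanifold without boundary which is properly embedded, that is, closed as a subset. Its \textbf{medial axis} consists of the points with more than one closest point on~$\mnf$, and its \textbf{reach}~$\tau$ is its distance to the medial axis. The \textbf{sample} $\smp \subseteq \mnf$ is locally finite, hence closed. So every point of~$\mnf$ is at distance at most~$\hd$ from some sample point.

If $\tau = 0$, the Claim is vacuous. If $\tau = \infty$, then $\mnf$ is an affine subspace and, by the convention of~\cite{KL}, $\E_p$ is its $p$-neighbourhood, so there is nothing to prove. In all other cases we rescale and \emph{assume from now on that $\tau = 1$}. Then $\mnf \neq \RR^n$, so each component of~$\mnf$ has positive codimension.

We use two standard facts of Federer~\cite[Theorem~4.8(2), (4), (12)]{F}.
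\begin{itemize}
\item[(F1)] The map $\pr$ is continuous on $\{x \mid d(x, \mnf) < 1\}$, and $x - \pr(x) \in N_{\pr(x)}$.
\item[(F2)] If $y \in \mnf$, $\nu \in N_y$ is a unit vector and $|t| < 1$, then $\pr(y + t\nu) = y$. Hence $d(y + t\nu, \mnf) = |t|$ for all $|t| \leq 1$.
\end{itemize}
We also use the existence of the Thom class~\cite[Theorem~8.1]{MS}: a vector bundle~$V$ of rank~$k$, with zero section~$Z$, has a class in $H^k(V, V \setminus Z; \mathbb{Z}_2)$ whose restriction to every fibre is non-zero.

\begin{lemma}\label{lemma:distance}
Let $s \in \mnf$, $x \in \RR^n$, $v = x - s$ and $\delta = d(x, \mnf)$. Then
\[\delta^2 + 2\delta \leq |v|^2 + 2|v_N|.\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the unit sphere of $s + N_s$ centered at~$s$. We first check that $\Sigma$ is linked with the component~$\mnf_0$ of~$\mnf$ through~$s$. Let $k$ be the codimension of~$\mnf_0$, and take coefficients in~$\mathbb{Z}_2$. By (F1) and (F2), the map $(y, w) \mapsto y + w$ identifies the open unit disc bundle in the normal bundle of~$\mnf_0$ with an open neighbourhood of~$\mnf_0$. By excision, the Thom class shows that a small normal disc at~$s$ is non-zero in
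\[H_k(\RR^n, \RR^n \setminus \mnf_0) \cong \widetilde{H}_{k-1}(\RR^n \setminus \mnf_0).\]
So its boundary sphere cannot be contracted in $\RR^n \setminus \mnf$. By~(F2), this sphere expands radially to~$\Sigma$ without meeting~$\mnf$, so $\Sigma$ cannot be contracted there either.

It follows that for some $c \in \Sigma$ the segment from $c$ to~$x$ meets~$\mnf$. Since $d(c, \mnf) = 1$, this segment has length at least $1 + \delta$. Thus
\[(1 + \delta)^2 \leq |x - c|^2 = |v|^2 - 2\langle v_N, c - s\rangle + 1 \leq |v|^2 + 2|v_N| + 1. \qedhere\]
\end{proof}

\section{Calculating Bounds for One Ellipsoid}\label{section:bounds}

Fix $0 < p < 1$. For $s \in \mnf$ and $v = x - s$ put
\[G_s(x) = \frac{p}{1+p}\,|v_T|^2 + |v_N|^2 = \frac{p|v|^2 + |v_N|^2}{1+p}.\]
Then $\E_p(s) = \{x \mid G_s(x) < p^2\}$ is the ellipsoid with normal semi-axes~$p$ and tangent semi-axes~$\sqrt{p + p^2}$. Define $u > 0$, $h$ and~$\varphi$ by
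\[u^2 = \frac{p(1-p)(3+p)}{1+p}, \qquad h = 1 - u, \qquad \varphi(t) = \frac{t^2(3-t)}{1+t}.\]
Since $u^2 \leq \frac14 \cdot 3$, we have $0 < h < 1$. The first and last items below correspond to Lemmas~2.8 and~3.2 of~\cite{KL}.

\begin{lemma}\label{lemma:bounds}
Let $s \in \mnf$.
\begin{enumerate}
\item If $x \in \E_p(s)$, then $d(x, \mnf) < p$.
\item If $d(x, \mnf) = 1$, then $G_s(x) \geq p^2 + u^2$.
\item If $y \in \mnf$ and $|y - s| \leq \hd$, then $G_s(y) \leq \dfrac{4p\hd^2 + \hd^4}{4(1+p)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta = d(x, \mnf)$. From $|v_N|^2 \geq 2p|v_N| - p^2$ and Lemma~\ref{lemma:distance} we get
\[G_s(x) \geq \frac{p\,(|v|^2 + 2|v_N| - p)}{1+p} \geq \frac{p\,(\delta^2 + 2\delta - p)}{1+p}.\]
The right-hand side increases with~$\delta$. It equals $p^2$ at $\delta = p$ and $p^2 + u^2$ at $\delta = 1$, which proves the first two items.

For the third, let $v = y - s$. By~(F2), $|v - \nu| \geq 1$ for every unit vector $\nu \in N_s$, that is, $2\langle v, \nu\rangle \leq |v|^2$. Hence $|v_N| \leq \hd^2/2$, and we substitute this into~$G_s$.
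\end{proof}

\section{Construction of the Deformation Retraction}\label{section:retraction}

We now follow one ellipsoid along a normal line, which may be based at any point of the manifold.

\begin{lemma}\label{lemma:line}
Let $s, y \in \mnf$, let $\nu \in N_y$ be a unit vector, and put $g(t) = G_s(y + t\nu)$.
\begin{enumerate}
\item If $g(0) + \varphi(h) < p^2$, then $g < p^2$ on $[0, h]$.
\item If $h \leq t < 1$ and $g(t) < p^2$, then $g < p^2$ on $[h, t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g$ is a quadratic polynomial with leading coefficient $a = \frac{p}{1+p}|\nu_T|^2 + |\nu_N|^2$, so $0 < a \leq 1$. By (F2) and Lemma~\ref{lemma:bounds}(2),
\begin{equation}\label{eq:ends}
g(\pm 1) \geq p^2 + u^2.
\end{equation}
\begin{enumerate}
\item Any such polynomial satisfies $g(h) = (1+h)\,g(0) - h\,g(-1) + a\,h(1+h)$. Using~\eqref{eq:ends} and $u = 1 - h$, we get
\begin{align*}
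g(h) - p^2 &\leq (1+h)\big(g(0) - p^2\big) + h(1 + h - u^2) \\
&= (1+h)\big(g(0) - p^2 + \varphi(h)\big) < 0.
\end{align*}
Also $g(0) < p^2$, and $g$ is convex.
\item Let $t_*$ be the minimum point of~$g$. Then $g(t_*) < p^2$, and $t_* < 1$ because $g(t) < g(1)$. By~\eqref{eq:ends},
\[(1 - t_*)^2 \geq a(1 - t_*)^2 = g(1) - g(t_*) > u^2.\]
So $t_* < 1 - u = h$, and $g$ increases on $[h, t]$. \qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{proposition:retraction}
If \eqref{eq:ours} holds, then $(x, \lambda) \mapsto (1 - \lambda)x + \lambda \pr(x)$ is a strong deformation retraction of~$\E_p$ to~$\mnf$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:bounds}(3) and~\eqref{eq:ours}, every $y \in \mnf$ has a sample point~$s_y$ with $G_{s_y}(y) + \varphi(h) < p^2$. In particular $\mnf \subseteq \E_p$. By Lemma~\ref{lemma:bounds}(1) and~(F1), the given map is defined and continuous on $\E_p \times [0,1]$, and it fixes~$\mnf$. It remains to see that its values lie in~$\E_p$.

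Let $s \in \smp$ and $x \in \E_p(s) \setminus \mnf$. Write $x = y + t\nu$ with $y = \pr(x)$, a unit vector $\nu \in N_y$, and $0 < t < 1$. By Lemma~\ref{lemma:line}(1), the segment from $y$ to $y + h\nu$ lies in~$\E_p(s_y)$. If $t > h$, then by Lemma~\ref{lemma:line}(2) the segment from $y + h\nu$ to~$x$ lies in~$\E_p(s)$.
\end{proof}

\section{Main Theorem}\label{section:main}

\begin{theorem}\label{theorem:main}
Let $\mnf \subseteq \RR^n$ be a non-empty properly embedded $\mathcal{C}^1$-submanifold without boundary, of reach~$1$. Let $\smp \subseteq \mnf$ be locally finite in~$\RR^n$, at Hausdorff distance~$\hd$ from~$\mnf$. Assume that either
\begin{enumerate}
\item $0 < p < 1$ and \eqref{eq:ours} holds, or
\item $0.5 \leq p \leq 0.84$ and \eqref{eq:KL} holds.
\end{enumerate}
Then $\E_p$ strongly deformation retracts to~$\mnf$, and both spaces are homotopy equivalent to the nerve of $(\E_p(s))_{s \in \smp}$.
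\end{theorem}

\begin{proof}
In the first case the retraction is given by Proposition~\ref{proposition:retraction}. The nerve theorem~\cite[Corollary~4G.3]{H} says that a paracompact space is homotopy equivalent to the nerve of any open cover whose non-empty finite intersections are contractible. It applies because ellipsoids are convex.

We reduce the second case to the first. Condition~\eqref{eq:KL} reads $\hd^2 + 2p < 2p\sqrt{p+2} - 0.55$. Squaring and rearranging gives
\[\frac{4p\hd^2 + \hd^4}{4(1+p)} + \beta(p) < p^2, \qquad \text{where} \quad \beta(p) = \frac{2.2\,p\sqrt{p+2} - 0.3025}{4(1+p)}.\]
So we need $\varphi(h) \leq \beta(p)$ on $[0.5, 0.84]$. This holds at the endpoints:
\[\begin{array}{llll}
p = 0.5\colon & h < 0.24, & \varphi(h) < 0.13, & \beta(p) > 0.22, \\
p = 0.84\colon & h < 0.4704, & \varphi(h) < 0.381, & \beta(p) > 0.381.
\end{array}\]
It then holds in between, because $\varphi(h)$ is convex in~$p$ and $\beta$ is concave. Indeed, $u^2 = 4 - p - p^2 - \frac{4}{1+p}$ is concave, so $h = 1 - u$ is convex and stays below~$\frac12$. The function $\varphi(t) = \frac{4}{1+t} - (2-t)^2$ has $\varphi'(0) = 0$ and $\varphi'' > 0$ on $[0, \frac12]$, so it is increasing and convex there. Finally,
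\[\beta(p) = 0.55\sqrt{p+2} - 0.55\,\frac{\sqrt{p+2}}{1+p} - \frac{0.3025}{4(1+p)}\]
is a sum of three concave terms. For the middle one, note that $\log\frac{\sqrt{p+2}}{1+p}$ has second derivative $(1+p)^{-2} - \frac12(2+p)^{-2} > 0$.
\end{proof}

\begin{corollary}
If $\hd \leq 0.778$, then $\E_{0.8}$ strongly deformation retracts to~$\mnf$.
\end{corollary}

\begin{proof}
For $p = 0.8$ we have $h < 0.419$. Each of the two terms on the left of~\eqref{eq:ours} is less than $0.32 = p^2/2$.
\end{proof}

At the density~$0.913$ announced in~\cite{KL}, the homology can still be recovered by comparing two parameter values, a standard device in persistent homology~\cite{CL, CEH}. The next result applies whenever the hypotheses of the Claim hold with $p \geq 0.8$.

\begin{proposition}
If $\hd \leq 0.913$ and $0.8 \leq p < 1$, then the image of $H_*(\E_{2/3}) \to H_*(\E_p)$ is isomorphic to~$H_*(\mnf)$.
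\end{proposition}

\begin{proof}
We have $\hd^2 < 0.84$, so for the parameter~$\frac23$ the bound in Lemma~\ref{lemma:bounds}(3) is less than $0.442 < \frac49$. Hence $\mnf \subseteq \E_{2/3}$.

Let $x = y + t\nu \in \E_{2/3}(s)$, with $y = \pr(x)$ and $0 < t < 1$ as before. Form $g$, $a$ and~$u$ as in Lemma~\ref{lemma:line} for the parameter~$0.8$, so that $u^2 = \frac{76}{225} > \frac13$. With $v = x - s$,
\[g(t) = \tfrac49|v_T|^2 + |v_N|^2 \leq \tfrac{10}{9}\big(\tfrac25|v_T|^2 + |v_N|^2\big) < \tfrac{10}{9} \cdot \tfrac49 < \tfrac12.\]
If we had $g(0) \geq 0.64$, then \eqref{eq:ends} would give
\[g(t) = (1-t)\,g(0) + t\,g(1) - a\,t(1-t) \geq 0.64 + \tfrac{t}{3} - t(1-t) \geq 0.64 - \tfrac19 > \tfrac12.\]
So $g(0) < 0.64$, and the segment from $x$ to~$y$ lies in $\E_{0.8}(s) \subseteq \E_p$.

The inclusion $\E_{2/3} \hookrightarrow \E_p$ is therefore homotopic to the composite of $\pr\colon \E_{2/3} \to \mnf$ with $\mnf \hookrightarrow \E_p$. Since $\pr$ retracts both unions to~$\mnf$, the first map is surjective on homology and the second is injective.
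\end{proof}

\section{Counterexample}\label{section:counterexample}

We take a corrugated cylinder and sample it along its crests. Then we add two points on one waist, whose ellipsoids meet in the hollow of the cylinder, out of reach of all the others. Pairs of points on the inner equator of a torus are used in a similar way in~\cite{A} to show that the bound for balls is optimal.

\begin{theorem}\label{theorem:counterexample}
There are a properly embedded smooth surface $\mnf \subseteq \RR^3$ without boundary, of reach~$1$, and a locally finite sample $\smp \subseteq \mnf$, such that \eqref{eq:KL} holds for $p = 0.96$, but
\[\dim H_1(\mnf; \mathbb{Q}) = 1 \qquad \text{and} \qquad \dim H_1(\E_p; \mathbb{Q}) \geq 2.\]
\end{theorem}

\begin{proof}
Let $p = 0.96$. In cylindrical coordinates $(\rho, \theta, z)$, let $\mnf$ be the surface
\[\rho = f(z), \qquad f(z) = 1.08 - 0.08\cos(\pi z/0.89).\]
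It is diffeomorphic to $S^1 \times \RR$. We have $1 \leq f \leq 1.16$ and $|f''| \leq 0.08\pi^2/0.89^2 < 1$. Call the unit circle $\mnf \cap \{z = 0\}$ the \textbf{waist}. Call the circles of radius~$1.16$ at heights $z = 0.89j$, $j$ odd, the \textbf{crests}. Along all these circles $f' = 0$, so the normal of~$\mnf$ is horizontal and radial.

\medskip\noindent\underline{The reach is $1$.}
Every point of the waist is closest to the origin, so $\tau \leq 1$. Now let $\delta = d(x, \mnf) < 1$. Then $x$ is off the axis, so its closest points lie on the graph of~$f$ in the meridian half-plane through~$x$. Let $y$ be one of them, and let $y'$ be another point of the graph, with $|y' - y| = \ell > 0$. By Taylor's theorem and $|f''| < 1$, the point $y'$ is within $\ell^2/2$ of the tangent line at~$y$. Since $x - y$ is orthogonal to this line, $|x - y'|^2 \geq \delta^2 + \ell^2 - \delta\ell^2 > \delta^2$. So $y$ is the only closest point, and $\tau = 1$.

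\medskip\noindent\underline{The sample satisfies \eqref{eq:KL}.}
Let $\smp_0$ consist of $100$ equally spaced points on every crest. For a number $\mu \in (0,1)$ to be chosen below, put
\[s_\pm = \big(\mu, \pm\sqrt{1 - \mu^2}, 0\big), \qquad \smp = \smp_0 \cup \{s_+, s_-\}.\]
The squared distance from any point of~$\mnf$ to~$\smp_0$ is at most
\[0.89^2 + 0.16^2 + (1.16\pi/100)^2 < 0.82.\]
The square of the right-hand side of~\eqref{eq:KL} is
\[1.92\,(\sqrt{2.96} - 1) - 0.55 > 1.92 \cdot 0.72 - 0.55 > 0.83.\]
So \eqref{eq:KL} holds. Let $C$ be the union of the ellipsoids $\E_p(s)$, $s \in \smp_0$. Each contains the open ball of radius~$p$ about its center, and $0.82 < p^2$, so $\mnf \subseteq C$.

\medskip\noindent\underline{The point $x_0 = (0.392, 0, 0)$ is outside $\overline{C}$.}
For $s \in \smp_0$, the normal component of $x_0 - s$ has length at least $1.16 - 0.392 = 0.768$. The vertical direction is tangent at~$s$, so the tangent component has length at least~$0.89$. Hence
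\[G_s(x_0) \geq \tfrac{0.96}{1.96} \cdot 0.89^2 + 0.768^2 > 0.97 > 0.9216 = p^2.\]
The ellipsoids form a locally finite family, so $x_0 \notin \overline{C}$.

\medskip\noindent\underline{The two added ellipsoids meet only near $x_0$.}
The unit normal at~$s_\pm$ is the vector $s_\pm$ itself, so
\begin{equation}\label{eq:waist}
1.96\,G_{s_\pm}(x) = 0.96\,|x - s_\pm|^2 + \big(1 - \langle x, s_\pm\rangle\big)^2.
\end{equation}
For $\mu = 0.2$, averaging these two equations gives
\[1.96\,\Big(\frac{G_{s_+}(x) + G_{s_-}(x)}{2} - p^2\Big) = (x_1 - 0.392)^2 + 1.92\,x_2^2 + 0.96\,x_3^2.\]
By symmetry $G_{s_+}(x_0) = G_{s_-}(x_0)$. So for $\mu = 0.2$ both values equal~$p^2$, and the two closed ellipsoids meet exactly in~$x_0$. By continuity and compactness, their intersection is disjoint from~$\overline{C}$ for all $\mu$ close to~$0.2$. Moreover, \eqref{eq:waist} shows that $G_{s_\pm}(x_0)$ strictly decreases as $\mu$ grows. We can therefore fix $\mu$ slightly above~$0.2$ so that
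\[U = \E_p(s_+) \cap \E_p(s_-) \quad \text{contains $x_0$ and is disjoint from~$C$.}\]

\medskip\noindent\underline{There is an extra cycle.}
Write $\E_p = A \cup B$ with $A = \E_p(s_+)$ and $B = C \cup \E_p(s_-)$. The set $A$ is convex. The set $B$ is connected, because it contains~$\mnf$ and each of its ellipsoids meets~$\mnf$. The intersection $A \cap B$ is the disjoint union of the open sets $U \ni x_0$ and $A \cap C \ni s_+$, so it is disconnected. With rational coefficients, the Mayer--Vietoris sequence
\[H_1(B) \to H_1(\E_p) \to \widetilde{H}_0(A \cap B) \to 0\]
shows that the image of~$H_1(B)$ is a proper subspace of~$H_1(\E_p)$. This image contains that of $H_1(\mnf) \cong \mathbb{Q}$. The latter is non-zero, since $\pr$ retracts $\E_p$ to~$\mnf$ by Lemma~\ref{lemma:bounds}(1). Hence $\dim H_1(\E_p) \geq 2$.
\end{proof}

Thus neither $\E_p$ nor the nerve has the homology of~$\mnf$.

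\section{Discussion}\label{section:discussion}

The counterexample identifies the step that fails in~\cite{KL}. Lemma~4.1 of that paper asserts that a point lying in two ellipsoids shares some ellipsoid with its projection. Our point~$x_0$ lies only in $\E_p(s_+)$ and~$\E_p(s_-)$. Its projection $(1,0,0)$ lies in neither, since $G_{s_\pm}(1,0,0) \approx 1.11 > p^2$. The program of~\cite{KL} tests planar configurations only, and the preceding reduction to the plane is not valid. In the example, the sample points closest to~$\pr(x_0)$ are reached by leaving the plane of the waist, in a direction in which the surface bends away from~$x_0$.

The table compares the upper bounds on~$\hd/\tau$, rounded to three decimals.
\begin{center}
\begin{tabular}{l|ccccccc}
$p/\tau$ & 0.5 & 0.6 & 0.7 & 0.8 & 0.84 & 0.9 & 0.96 \\ \hline
claimed, \eqref{eq:KL} & 0.176 & 0.430 & 0.592 & 0.726 & 0.775 & 0.846 & 0.913 \\
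proved, \eqref{eq:ours} & 0.569 & 0.682 & 0.750 & 0.779 & 0.777 & 0.749 & 0.654
\end{tabular}
\end{center}

The Claim is true for $p \leq 0.84\tau$ and false for $p = 0.96\tau$. We have not determined where in between it first fails, and we do not assert that \eqref{eq:ours} is sharp. We also leave open whether $\hd/\tau < 0.913$ guarantees the correct homotopy type for \emph{some} value of~$p$. This is asserted in~\cite[Corollary~6.2]{KL}, but the proof there uses $p = 0.96\tau$.

\end{document}
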